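\documentclass[preprint,prd,amsmath,amssymb,floatfix]{revtex4}

\begin{document}

\title{The Non-Gaussianity of Gravity Waves from Quantum Stress Tensor
Fluctuations in Inflation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Vacuum fluctuations of the stress tensor of a conformal field are expected to
add a non-Gaussian part to the gravity waves produced by inflation. We calculate
the resulting three-point function in closed form, for any conformal field theory
in de Sitter spacetime and to all orders in matter loops. It is the bispectrum of
Einstein gravity, normalized by the corrected power spectrum, plus a Weyl-cubed
shape whose coefficient we determine. This coefficient is independent of the
renormalization scale and obeys sharp bounds which follow from the averaged null
energy condition. We also show that if the coupling to matter is switched on
exponentially, neither the one-loop spectrum nor the one-loop bispectrum grows
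with the expansion factor $S$. Both approach their de Sitter invariant values with
an error of at most order $1/S$.
\end{abstract}

\maketitle

\baselineskip=14pt

\section{Introduction}

A quantum field acts on gravity both through the mean value of its stress tensor
and through the fluctuations around that value. The fluctuations have a skewed
distribution~\cite{FFR10}, so the metric perturbations which they drive should
have a nonzero third moment. Hsiang, Wu, Ford and Ng~\cite{HWFN,WHFN} studied the
gravity waves driven in this way by a conformal field during inflation. They found
a power spectrum which grows as a power of the expansion factor $S$. They also
argued that the waves are non-Gaussian, but did not calculate the non-Gaussianity.

Later work has concentrated on the two-point function. Fr\"ob, Roura and
Verdaguer~\cite{FRV12} included the correction to the active fluctuations, which
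is of the same order, and found no dependence on $S$ in the interacting vacuum.
Hsiang {\it et al.}~\cite{HFNW17} combined both contributions in a model with a
time-dependent Newton's constant, and found a remainder which depends on the
switching. Other results on linear response and two-point functions are given in
Refs.~\cite{HHR,FPRV,FRV14,BHT,FLW}. For the three-point function, Maldacena and
Pimentel~\cite{MP} showed that de Sitter symmetry permits two shapes, that of
Einstein gravity and that of a term cubic in the Weyl tensor. Symmetry does not
fix the size of the second. A field of mass $m\gg H$ generates it with a
coefficient proportional to $1/m^2$~\cite{Goon}, but that local expansion says
nothing about a conformal field. We know of no earlier calculation for this case.

Our main result is the late time bispectrum of three gravitons of equal helicity,
\begin{equation}
{\cal B}^{\pm\pm\pm}={\cal B}_E^{\pm\pm\pm}
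\left[1+\frac{\nu\,{\cal P}}{6}\,\frac{(k_1k_2k_3)^3}{K^8\,F}\right],
\qquad \nu=n_S-2n_F+2n_V\,,
\label{eq:main}
\end{equation}
where
\begin{equation}
K=k_1+k_2+k_3\,,\qquad
F=K-\frac{k_1k_2+k_2k_3+k_3k_1}{K}-\frac{k_1k_2k_3}{K^2}\,.
\end{equation}
Here ${\cal P}$ is the full tensor power spectrum, and ${\cal B}_E$ is the
Einstein bispectrum~\cite{Maldacena} expressed in terms of ${\cal P}$. For mixed
helicities, ${\cal B}={\cal B}_E$. The numbers $n_S$, $n_F$ and $n_V$ count real
conformal scalars, Weyl fermions and Maxwell fields. Their meaning in an
interacting theory is given in Sec.~\ref{sec:other}.

We assume exact de Sitter expansion, with a Hubble rate $H$ which solves the
semiclassical Einstein equation. Matter loops are kept and graviton loops are
dropped, as at leading order in an expansion in the inverse number of fields.
Runaway solutions at the Planck scale are excluded. The state is the interacting
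Bunch-Davies vacuum, except in Sec.~\ref{sec:switch}, where we switch the coupling
on. Newton's constant is $\ell_p^2$.

\section{The Geometry of the Late Time Probability Distribution}
\label{sec:geometry}

The background metric is $e^{2\sigma}(-d\eta^2+d{\bf x}^2)$, with
$e^\sigma=-1/(H\eta)$. As $\eta\to0$, the perturbed spatial metric divided by
$e^{2\sigma}$ tends to a limit $\gamma_{ij}=(e^h)_{ij}$, where $h_{ij}$ is
transverse and tracefree. Write the probability of $\gamma$, with the matter
unobserved, as $e^{-I[\gamma]}$. It is a closed time path integral over two metrics
which both end at $\gamma$. The matter supplies a factor $e^{-\Sigma}$, the overlap
of the two states into which its vacuum evolves in these metrics. This factor
contains the mean stress tensor and all of its correlation functions. Without
graviton loops, $I$ is the value of the total action at its stationary point.

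The vacuum is selected by setting $\eta=iz$, with $z>0$ on one branch and $z<0$ on
the other. An Einstein solution on either branch then becomes, up to an overall
sign, an asymptotically hyperbolic Einstein space $X$ with conformal boundary
$\gamma$~\cite{Maldacena}. (Related descriptions by two copies of hyperbolic space
appear in Refs.~\cite{ST,DGK}.) The matter feels the scale factor only through the
trace anomaly, and taking the overlap glues the two branches at $z=0$. Thus
$\Sigma$ is the Euclidean effective action on the double of $X$.

Two features of the continuation drop out. First, $\sigma$ acquires constant
imaginary parts $\pm i\pi/2$. These multiply the integrated anomalies of the two
halves, which are equal, and so they cancel. Second, the terms which diverge as
$e^{3\sigma}$ or $e^{\sigma}$ near $z=0$ are phases in the Lorentzian amplitude,
and cancel between the branches. We therefore take the finite parts of integrals
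at $z=0$. The rescaled metric on the double has two continuous derivatives, since
the first odd term in its expansion is of order $|z|^3$. Hence there are no
surface counterterms.

We use units with $H=1$ on $X$, and choose the $R^2$ counterterm so that
\begin{equation}
\delta\Sigma=-\frac{1}{16\pi^2}\int\sqrt g\;\delta\sigma\,(c\,W^2-a\,E)
\label{eq:anomaly}
\end{equation}
under a Weyl transformation~\cite{BD}. Here $W^2=W_{abcd}W^{abcd}$, and $E$ is the
Euler density. For a conformal scalar, $c=1/120$ and $a=1/360$.

We will need the integral of Eq.~(\ref{eq:anomaly}) when $\sigma=\sigma(\tau)$ and
$g=d\tau^2+g^{(3)}(\tau)$, with a spatial volume element independent of $\tau$. Let
${\cal K}_{ij}=\frac12\partial_\tau g^{(3)}_{ij}$, let $G^{(3)}_{ij}$ be the spatial
Einstein tensor, and define
\begin{equation}
\kappa=\tfrac16\big(R^{(3)}+{\cal K}_{ij}{\cal K}^{ij}\big)\,,\qquad
q=8\,{\cal K}^{ij}G^{(3)}_{ij}+8\det{\cal K}^i{}_j\,.
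\end{equation}
By the Gauss-Bonnet formula, the Euler density of $e^{2\sigma}g$ is
$e^{-4\sigma}(q-24\kappa\sigma'+8\sigma'^3)'$, apart from a spatial divergence.
Integrating Eq.~(\ref{eq:anomaly}) along a straight path from $0$ to $\sigma$, and
then by parts in $\tau$, gives
\begin{equation}
\Sigma[e^{2\sigma}g]-\Sigma[g]=\frac{1}{16\pi^2}\int\sqrt g\,
\Big[-c\,\sigma W^2+a\,\big(-q\sigma'+12\kappa\sigma'^2-2\sigma'^4\big)\Big]\,.
\label{eq:WZ}
\end{equation}

\section{Semiclassical Effects and the Power Spectrum}
\label{sec:power}

We first need the quadratic part of $I$. The results of this section are
essentially known~\cite{HHR,FRV12,FPRV}, but their derivation here is short.

Consider a perturbation $f(z)h_{ij}({\bf k})$ with $f(0)=1$. Per unit $|h_{ij}|^2$,
\begin{equation}
\kappa=\frac{f'^2-k^2f^2}{24}\,,\qquad q=2k^2ff'\,,\qquad
W^2=\tfrac12\big[(f''+k^2f)^2+4k^2f'^2\big]\,.
\end{equation}
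Around flat space, $\Sigma=(c/32\pi^2)\int W\ln(-\nabla^2/\mu^2)W$ at quadratic
order, which defines the scale $\mu$. Add Eq.~(\ref{eq:WZ}) and the Einstein
action. Second order changes in the lapse and shift drop out, because the
background is a stationary point. The result is
$I=(32\pi^2)^{-1}\int d^3k\,(2\pi)^{-3}\,|h_{ij}|^2\,Q[f]$, with
\begin{align}
Q[f]={}&\Big(a-\frac{\pi}{2\ell_p^2H^2}\Big)\int dz\,\frac{f'^2+k^2f^2}{z^2}
+c\int dz\,\ln(H|z|)\big[(f''+k^2f)^2+4k^2f'^2\big]\nonumber\\
&+\frac c2\int\frac{d\omega}{2\pi}\,(\omega^2+k^2)^2
\ln\frac{\omega^2+k^2}{\mu^2}\;\hat f(\omega)\hat f(-\omega)\,.
\label{eq:Q}
\end{align}
The first term is stationary at the Einstein mode
\begin{equation}
f=(1+k|z|)\,e^{-k|z|}\,,\qquad \hat f=\frac{4k^3}{(\omega^2+k^2)^2}\,.
\label{eq:mode}
\end{equation}
For this mode and $z>0$, the variation of the second term is
\begin{equation}
4ck^3(\partial_z+k)^2\big[z\,e^{-kz}\ln Hz\big]=4ck^3\,\frac{e^{-kz}}{z}\,.
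\end{equation}
The variation of the third term is $4ck^3$ times the inverse transform of
$\ln(\omega^2+k^2)$, which is $-e^{-k|z|}/|z|$ for $z\neq0$. The two cancel, so
Eq.~(\ref{eq:mode}) solves the full linearized equation.

The three terms of Eq.~(\ref{eq:Q}), divided by $k^3$, are then
$\pi/(\ell_pH)^2-2a$, $\;4c\,[\ln(H/2k)+\frac32-\gamma_E]$ and
$4c\,[\ln(2k/\mu)-\frac12]$, where $\gamma_E$ is Euler's constant. Thus $Q=Ck^3$,
and the power spectrum summed over helicities is
\begin{equation}
{\cal P}=\frac{16}{C}\,,\qquad
C=\frac{\pi}{\ell_p^2H^2}-2a-4c\Big(\ln\frac{\mu}{H}+\gamma_E-1\Big)\,.
\label{eq:power}
\end{equation}
Each helicity amplitude has variance $\pi^2{\cal P}/k^3$. We assume that $C>0$.

The cancellation has a further consequence. The true stationary point differs from
the Einstein metric only at order $h^2$, so using the Einstein metric makes an
error of order $h^4$ in $I$. The cubic term which we compute below is therefore
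correct to all orders in matter loops.

\section{Symmetry and the Third Moment}

The functional $I$ is invariant under diffeomorphisms and Weyl rescalings of
$\gamma$. It is even under parity, since the double has an isometry which reverses
orientation. Its derivatives therefore obey the Ward identities of stress tensor
correlators in a three-dimensional conformal theory. At third order these
identities have two parity even solutions, one of which has its coefficient fixed
by the two-point function~\cite{OP,BMS}. The solutions are generated by the
Einstein action and by $W^3=W_{ab}{}^{cd}W_{cd}{}^{ef}W_{ef}{}^{ab}$~\cite{MP}.

The Einstein action is proportional to the renormalized volume of $X$, which for a
ball is $\frac43\pi^2-\frac1{24}\int_XW^2$~\cite{Anderson}. At quadratic order,
$\int_XW^2$ equals $k^3$ per unit $|h_{ij}|^2$. It follows that
\begin{equation}
I={\rm const}+\frac{C}{32\pi^2}\int_XW^2+\lambda\int_XW^3+O(h^4)\,.
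\label{eq:I}
\end{equation}
Only the number $\lambda$ is unknown, and we may find it from any convenient
boundary metric. We use the squashed three-sphere, which Bueno
{\it et al.}~\cite{BCHM} proposed as a probe of stress tensor three-point functions
in three dimensions.

The corresponding space $X$ is Pedersen's self-dual metric~\cite{Pedersen}, which
may be written as
\begin{equation}
ds^2=\frac{(1+\epsilon)\,y}{(1-y)^2}
\left[\frac{dy^2}{y^2V}+\theta_1^2+\theta_2^2+V\theta_3^2\right],
\qquad V=1+\epsilon\,y(2-y)\,,
\label{eq:Pedersen}
\end{equation}
for $0\le y<1$. Here $d\theta_1=\theta_2\wedge\theta_3$ and cyclically, and
$\epsilon$ measures the squashing of the boundary. The nonzero eigenvalues of the
Weyl tensor on two-forms are $2\psi$, $-\psi$ and $-\psi$, where
$\psi=-\epsilon(1-y)^3/(1+\epsilon)$. Thus $W^2=24\psi^2$ and $W^3=48\psi^3$. The
volume element is $16\pi^2(1+\epsilon)^2\,y\,dy/(1-y)^4$, so
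\begin{equation}
\int_XW^2=384\pi^2\epsilon^2\int_0^1y(1-y)^2dy=32\pi^2\epsilon^2\,,\qquad
\int_XW^3=-\frac{128\pi^2}{7}\,\frac{\epsilon^3}{1+\epsilon}\,.
\label{eq:W23}
\end{equation}
The Einstein action has no term of order $\epsilon^3$. Hence $\lambda$ is fixed by
the $\epsilon^3$ term of $\Sigma$.

\section{Stress Tensor Fluctuations of a Conformal Scalar Field}
\label{sec:scalar}

We now calculate this term for a scalar field. Equation~(\ref{eq:Pedersen}) has the
form $e^{2\sigma}g$, where
\begin{equation}
g=d\tau^2+\tfrac14\big[e^{-\beta}(\theta_1^2+\theta_2^2)+e^{2\beta}\theta_3^2\big]
\end{equation}
and
\begin{equation}
e^{3\beta}=V\,,\qquad d\tau=\frac{dy}{2yV^{2/3}}\,,\qquad
e^{2\sigma}=\frac{4(1+\epsilon)\,y\,V^{1/3}}{(1-y)^2}\,.
\label{eq:sigma}
\end{equation}
The double is a deformed cylinder, $-\infty<\tau<\infty$, with the join at
$\tau=0$. Its slices have volume $2\pi^2$ and curvature
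$R^{(3)}=8e^\beta-2e^{4\beta}$, and its scalar curvature is
$R=R^{(3)}-\frac32\beta'^2$.

Let $t=e^{-2|\tau|}$. Then $y=t-\frac13\epsilon\,t(1-t)(3-t)+O(\epsilon^2)$, and to
second order
\begin{align}
\beta&=\tfrac13\epsilon\,(2t-t^2)+\tfrac1{18}\epsilon^2(-12t+16t^2-8t^3+t^4)\,,
\label{eq:beta}\\
B&\equiv e^{-2\beta}-e^\beta=-\epsilon\,(2t-t^2)+\tfrac23\epsilon^2(3t-3t^2+t^3)\,.
\label{eq:B}
\end{align}
No higher terms are needed, because $\Sigma$ has no term linear in $\beta$. In the
rest of this section we drop $O(\epsilon^4)$, and unmarked integrals run over all
$\tau$. From $\int t^j=1/j$ we obtain
\begin{equation}
\begin{aligned}
\textstyle\int\beta^2&=\tfrac{11}{108}\epsilon^2-\tfrac{7}{54}\epsilon^3,&
\textstyle\int\beta'^2&=\tfrac{4}{27}\epsilon^2-\tfrac{16}{135}\epsilon^3,&
\textstyle\int\beta^3&=\tfrac{7}{270}\epsilon^3,\\
\textstyle\int B^2&=\tfrac{11}{12}\epsilon^2-\tfrac75\epsilon^3,&
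\textstyle\int B'^2&=\tfrac43\epsilon^2-\tfrac85\epsilon^3,&
\textstyle\int B''^2&=\tfrac{32}{3}\epsilon^2-\tfrac{32}{5}\epsilon^3,\\
\textstyle\int B^3&=-\tfrac{7}{10}\epsilon^3,&
\textstyle\int BB'^2&=-\tfrac45\epsilon^3,&
\textstyle\int BB''^2&=-\tfrac{48}{5}\epsilon^3.
\end{aligned}
\label{eq:table}
\end{equation}

\subsection{The mode sum}

The spatial Laplacian has eigenvalues $e^\beta(n^2-1-m^2)+e^{-2\beta}m^2$. Here
$n\ge1$ and $m=-(n-1),-(n-3),\dots,n-1$, and each eigenvalue occurs $n$ times. The
eigenfunctions do not depend on $\beta$. On each of them,
\begin{equation}
-\nabla^2+\tfrac16R=-\partial_\tau^2+n^2+\xi B+Y\,,
\end{equation}
where $\xi=m^2-\frac13(n^2-1)$ and
$Y=n^2(\beta^2-\frac13\beta^3)-3\beta^2-3\beta^3-\frac14\beta'^2$. The averages
over $m$ are
\begin{equation}
\overline{\xi}=0\,,\quad
\overline{\xi^2}=\tfrac4{45}(n^2-1)(n^2-4)\,,\quad
\overline{\xi^3}=\tfrac{16}{945}(n^2-1)(n^2-4)(n^2-16)\,.
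\end{equation}
Expand the logarithm of the determinant around the round cylinder, using the
Green's function $e^{-n|\tau-\tau'|}/2n$. Level $n$ contributes
\begin{equation}
D_n=n^2\left[\frac1{2n}\int Y-\frac{\overline{\xi^2}}{8n^2}\,J_2
+\frac{\overline{\xi^3}}{24n^3}\,J_3\right],
\label{eq:Dn}
\end{equation}
where $J_r$ is the integral of
$B(\tau_1)\cdots B(\tau_r)\,e^{-2n(\tau_{\max}-\tau_{\min})}$ over $r$ times. The
last term carries the third moment of the stress tensor.

For $B=\sum_ib_it^i$, elementary integration gives
\begin{align}
J_2&=\sum_{i,j}\frac{b_ib_j\,(n+i+j)}{(i+j)(n+i)(n+j)}\,,\\
J_3&=\frac32\sum_{i,j,l}\frac{b_ib_jb_l}{(n+j)(n+i+j)}
\left(\frac1{n+l}+\frac1{i+j+l}\right).
\end{align}
With Eqs.~(\ref{eq:B}) and (\ref{eq:table}), the three ingredients of $D_n$ are
\begin{align}
\int Y={}&\frac{11n^2-37}{108}\,\epsilon^2
+\Big(\frac{46}{135}-\frac{56n^2}{405}\Big)\epsilon^3\,,\\
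(n^2-1)(n^2-4)J_2={}&n(n^2-5)\int B^2-\frac n4\int B'^2
+6\epsilon^2\Big(\frac2{n+1}-\frac1{n+2}\Big)\nonumber\\
&-8\epsilon^3\Big(\frac3{n+1}-\frac3{n+2}+\frac1{n+3}\Big)\,,\\
J_3={}&-\frac{3\epsilon^3}{20}\,
\frac{7n^4+91n^3+459n^2+1095n+1080}{(n+1)^2(n+2)^2(n+3)(n+4)}\,.
\end{align}
They combine to give
\begin{align}
D_n={}&\epsilon^2\left[\frac{11n^3}{270}-\frac{7n}{60}
-\frac1{15}\Big(\frac2{n+1}-\frac1{n+2}\Big)\right]\nonumber\\
&+\epsilon^3\left[-\frac{22n^3}{405}+\frac{11n}{105}
+\frac{32}{105\,n(n+1)(n+2)}\right].
\label{eq:Dn2}
\end{align}

\subsection{Renormalization}

A cutoff on $n$ is not covariant, so we use the zeta function of the
four-dimensional operator, with scale $\mu_0$. It is obtained by adding a squared
mass to the operator and taking a Mellin transform in that variable. The mass
replaces $n$ by $M=(n^2+{\rm mass}^2)^{1/2}$ in the Green's functions only. At
large $M$, the bracket in Eq.~(\ref{eq:Dn}) becomes
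\begin{equation}
\int\left[\frac{Y}{2M}
-\frac{\overline{\xi^2}}{8M^3}\Big(B^2-\frac{B'^2}{4M^2}+\frac{B''^2}{16M^4}\Big)
+\frac{\overline{\xi^3}}{16M^5}\Big(B^3-\frac{5BB'^2}{4M^2}
+\frac{7BB''^2}{16M^4}\Big)\right],
\label{eq:largeM}
\end{equation}
and the omitted terms give convergent sums. A term $n^jM^{-2r-1}$ in $D_n$
contributes
\begin{equation}
-\mu_0^{2w}\,\frac{\Gamma(r+\frac12+w)}{\Gamma(w)\,\Gamma(r+\frac12)}\;
\zeta_R(2r+1-j+2w)
\end{equation}
to $\zeta(w)$, where $\zeta_R$ is the Riemann function. In $\ln\det=-\zeta'(0)$, the
sums of $n^3$ and $n$ therefore become $1/120$ and $-1/12$. A sum of $1/n$ which
arises from $n^{2r}M^{-2r-1}$ becomes
\begin{equation}
\gamma_E+\ln\frac{\mu_0}{2}+d_r\,,\qquad d_r=1+\frac13+\dots+\frac1{2r-1}\,.
\end{equation}
By Eq.~(\ref{eq:largeM}), the coefficients of $n^{2r}M^{-2r-1}$ are
\begin{equation}
\begin{aligned}
u_1&=-\tfrac2{45}\textstyle\int B^2\,,&
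u_2&=-\tfrac1{72}\textstyle\int B'^2+\tfrac4{45}\int B^3\,,\\
u_3&=-\tfrac1{1440}\textstyle\int B''^2+\tfrac1{36}\int BB'^2\,,\qquad&
u_4&=\tfrac1{2160}\textstyle\int BB''^2\,.
\end{aligned}
\end{equation}
These satisfy $\sum u_r=-\epsilon^2/15$ and
$\sum d_ru_r=-\frac{311}{4050}\epsilon^2-\frac{122}{4725}\epsilon^3$. The first sum
has no cubic term, as Eqs.~(\ref{eq:anomaly}) and (\ref{eq:W23}) require. The
convergent part of Eq.~(\ref{eq:Dn2}), after $-\epsilon^2/(15n)$ is removed, sums to
$\frac1{30}\epsilon^2+\frac8{105}\epsilon^3$. Adding all of these terms, we find
\begin{equation}
\Sigma_1=\tfrac12\ln\det=
-\left[\frac{541}{32400}+\frac1{30}\Big(\gamma_E+\ln\frac{\mu_0}2\Big)\right]\epsilon^2
+\frac{3503}{170100}\,\epsilon^3\,.
\label{eq:S1}
\end{equation}

The anomaly of the zeta function determinant contains $\nabla^2R/180$ in addition
to $cW^2-aE$. We remove it with the counterterm
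$-(34560\pi^2)^{-1}\int\sqrt g\,R^2$. Since
$R^2-36=-144\beta^2-240\beta^3-18\beta'^2$, this adds
\begin{equation}
\Sigma_2=-\frac1{17280}\int(R^2-36)
=\frac{13}{12960}\,\epsilon^2-\frac{41}{48600}\,\epsilon^3\,.
\label{eq:S2}
\end{equation}
It also changes the Casimir energy of the round cylinder from $1/240$ to
$1/480=3a/4$.

\subsection{The anomaly terms}

It remains to restore the scale factor with Eq.~(\ref{eq:WZ}). Using $\sigma$ from
Eq.~(\ref{eq:sigma}), the term in $c$ is
\begin{equation}
\Sigma_3=-48c\,\epsilon^2\int_0^1\sigma\,y(1-y)^2dy
=-\frac1{30}\Big(\ln2+\frac1{24}\Big)\epsilon^2-\frac1{50}\,\epsilon^3\,.
\label{eq:S3}
\end{equation}

For the term in $a$, cut the two ends of the cylinder at a fixed, large negative
value of $\sigma$. The pieces removed are small flat balls of fixed radius, whose
contribution is independent of $\epsilon$. The remaining length does depend on
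$\epsilon$, so we include the Casimir energy and write
\begin{equation}
\Sigma_4=\frac a8\int\big(6+12\kappa s^2-2s^4-qs\big)\,,\qquad s=\sigma'\,.
\label{eq:S4a}
\end{equation}
Here $\kappa=1-2\beta^2-\frac{10}3\beta^3+\frac14\beta'^2$ and
$q=96\beta\beta'+240\beta^2\beta'+2\beta'^3$. The Einstein equations give
\begin{equation}
s^2=e^{2\sigma}+\kappa\,,\qquad \kappa'=-s\,\beta'^2\,.
\label{eq:constraint}
\end{equation}

Take $\sigma$ as the integration variable on each half. The first three terms of
Eq.~(\ref{eq:S4a}) become $\int d\sigma\,(6/s+12\kappa s-2s^3)$. Because $\kappa-1$
is of second order, we need only the first variation in $\kappa$, which is
$\int d\tau\,(\kappa-1)(9s^2+6-3/s^2)$. Here we may use the unperturbed $s$. It
equals $(1+t)/(1-t)$ for $\tau<0$ and obeys $s'=s^2-1$, so
$9s^2+6-3/s^2=12+(9s-3/s)'$. Now integrate by parts and use
Eq.~(\ref{eq:constraint}). The boundary term at $\tau=0$ has no finite part,
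because $\kappa'$ vanishes there. Apart from a constant, this leaves
\begin{equation}
\Sigma_4=\frac a8\int\big[12(\kappa-1)+(9s^2-3)\beta'^2-qs\big]\,.
\end{equation}
By Eq.~(\ref{eq:beta}), each term is a polynomial in $t$. The three integrals are
$-2\epsilon^2+\frac{232}{135}\epsilon^3$,
$\;\frac{200}9\epsilon^2+\frac{64}{45}\epsilon^3$ and
$-\frac{416}9\epsilon^2-\frac{224}{135}\epsilon^3$. With $a=1/360$,
\begin{equation}
\Sigma_4=-\frac{13}{1440}\,\epsilon^2+\frac1{1944}\,\epsilon^3\,.
\label{eq:S4}
\end{equation}

The cubic terms of Eqs.~(\ref{eq:S1}), (\ref{eq:S2}), (\ref{eq:S3}) and
(\ref{eq:S4}) add to $(7006-287-6804+175)/340200=1/3780$. Restoring $H$, we have
\begin{equation}
\Sigma={\rm const}-\frac1{30}\Big(\ln\frac{\mu_0}H+\gamma_E+\frac{47}{60}\Big)\epsilon^2
+\frac{\epsilon^3}{3780}\,.
\label{eq:total}
\end{equation}
Comparison with Eqs.~(\ref{eq:I}) and (\ref{eq:W23}) gives
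\begin{equation}
\lambda_S=-\frac1{69120\,\pi^2}\,.
\label{eq:lambdaS}
\end{equation}

The quadratic term provides a check. The high frequency limit of the $J_2$ term
shows that $\ln\mu=\ln\mu_0+d_3$, with $d_3=23/15$. The semiclassical equation sets
$\Lambda/3=H^2-a\ell_p^2H^4/\pi$, and the Einstein action then adds
$[\pi/(\ell_pH)^2+a]\,\epsilon^2$ to Eq.~(\ref{eq:total}). The sum is $C\epsilon^2$,
with exactly the constant $C$ found from plane waves in Eq.~(\ref{eq:power}).

\section{Other Conformal Fields}
\label{sec:other}

In any four-dimensional conformal field theory, the stress tensor three-point
function is a linear combination of those of a free scalar, a Weyl fermion and a
Maxwell field~\cite{OP}. The coefficients define $n_S$, $n_F$ and $n_V$, and
\begin{equation}
c=\frac{n_S+3n_F+12n_V}{120}\,,\qquad a=\frac{2n_S+11n_F+124n_V}{720}\,.
\end{equation}
Covariance fixes the contact terms, up to local counterterms at most quadratic in
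the curvature. On an Einstein space these change only $C$ and the constant in
Eq.~(\ref{eq:I}). Hence $\lambda=n_S\lambda_S+n_F\lambda_F+n_V\lambda_V$.

The three free values are related by supersymmetry. The argument is a version of
the familiar fact that supersymmetry forbids a $W^3$ interaction~\cite{Grisaru}.
Split each field on the double into parts which are even and odd under reflection.
These are fields on one copy of $X$, with Neumann and Dirichlet conditions for the
bosons and the two reflecting conditions for the fermion. They are the boundary
conditions of the massless supermultiplets in anti-de Sitter space~\cite{BF}. Two
scalars and a Weyl fermion on the double give two chiral multiplets on $X$, each
with one Neumann and one Dirichlet scalar. A Maxwell field and a Weyl fermion give
two vector multiplets.

Integrating out such a multiplet on a supergravity background produces a boundary
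functional with ${\cal N}=1$ superconformal symmetry. In three dimensions, this
symmetry allows only one structure for the three-point function of the
supercurrent, which contains the stress tensor~\cite{BKS}. Pure supergravity has
the same symmetry, so that structure is the Einstein one. Therefore
$2\lambda_S+\lambda_F=0$ and $\lambda_F+\lambda_V=0$. For every conformal theory,
whether supersymmetric or not, it follows that
\begin{equation}
\lambda=-\frac{\nu}{69120\,\pi^2}\,,\qquad \nu=n_S-2n_F+2n_V\,.
\label{eq:lambda}
\end{equation}

As a check, on which the argument does not depend, we repeated the calculation of
Sec.~\ref{sec:scalar} with the squared Dirac operator. For a Weyl fermion the four
cubic terms are $\frac{40261}{680400}$, $-\frac{41}{16200}$, $-\frac3{50}$ and
$\frac{11}{3888}$. Their sum is $-2/3780$, as Eq.~(\ref{eq:lambda}) requires.

In the notation of Hofman and Maldacena~\cite{HM}, $\nu=16\,c\,t_4$. In a unitary
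theory, positivity of the averaged null energy makes $n_S$, $n_F$ and $n_V$
nonnegative~\cite{HM,HLMPR}. Thus
\begin{equation}
-80\,c\le\nu\le120\,c\,,
\label{eq:nubound}
\end{equation}
with equality for free fermions and free scalars, respectively.

\section{Non-Gaussian Gravity Waves in Inflation}

We now return to plane waves. For the mode of Eq.~(\ref{eq:mode}), the self-dual
and anti-self-dual parts of the Weyl tensor on $X$ are the matrices
$-k^3z^3e^{-kz}\,h^\pm_{ij}({\bf k})$, one for each helicity. The invariant $W^3$ is
eight times the sum of the traces of their cubes. The volume element is
$z^{-4}dz\,d^3x$, and $\int_0^\infty z^5e^{-Kz}dz=120/K^6$. Therefore
\begin{equation}
\lambda\int_XW^3=\frac{\nu}{72\pi^2}\sum_\pm\int\prod_{i=1}^3\frac{d^3k_i}{(2\pi)^3}\,
(2\pi)^3\delta\Big(\sum_i{\bf k}_i\Big)\,\frac{(k_1k_2k_3)^3}{K^6}\;
{\rm tr}\big(h_1^\pm h_2^\pm h_3^\pm\big)\,.
\label{eq:cubic}
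\end{equation}

Define ${\cal B}$ as the coefficient of $(2\pi)^3\delta(\sum{\bf k}_i)$ in the
three-point function of the helicity amplitudes. We take the polarization tensors
to be ${\bf e}\otimes{\bf e}$, with
${\bf e}=({\bf n}\times\hat{\bf k}\pm i{\bf n})/\sqrt2$ and ${\bf n}$ the unit
normal to the momentum triangle. For equal helicities,
${\bf e}_1\cdot{\bf e}_2=-K(K-2k_3)/(4k_1k_2)$. The trace of the three polarization
tensors is then $-K^3\Pi/[64(k_1k_2k_3)^2]$, where $\Pi=\prod_i(K-2k_i)$.

Expanding $e^{-I}$ gives $-6$ times the kernel in Eq.~(\ref{eq:cubic}), multiplied
by the three variances $\pi^2{\cal P}/k_i^3$. The $W^2$ term of Eq.~(\ref{eq:I}) is
the Einstein action with a modified Newton's constant, so it gives the known
bispectrum~\cite{Maldacena,MP} with ${\cal P}$ as its amplitude. The sum is
\begin{equation}
{\cal B}^{\pm\pm\pm}=\frac{\pi^4{\cal P}^2}{128}\,\frac{K^5F\,\Pi}{(k_1k_2k_3)^5}
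+\frac{\pi^4\,\nu\,{\cal P}^3}{768}\,\frac{\Pi}{K^3(k_1k_2k_3)^2}\,.
\end{equation}
The first term is ${\cal B}_E^{\pm\pm\pm}$, so this is Eq.~(\ref{eq:main}).
Equation~(\ref{eq:cubic}) makes no contribution for mixed helicities.

The scale $\mu$ and the anomaly coefficient $a$ enter only through the measurable
quantity ${\cal P}$. Since $k_1k_2k_3\le K^3/27$ and $F\ge17K/27$, the fractional
change in the bispectrum is largest for an equilateral triangle, where
\begin{equation}
\frac{{\cal B}}{{\cal B}_E}-1=\frac{\nu\,{\cal P}}{74358}\,.
\label{eq:equil}
\end{equation}
For the electromagnetic field this is ${\cal P}/37179$. By
Eq.~(\ref{eq:nubound}), its range over all unitary conformal theories is from about
$-1.1\times10^{-3}\,c\,{\cal P}$ to about $1.6\times10^{-3}\,c\,{\cal P}$.

\section{Switching and the Expansion Factor}
\label{sec:switch}

The growth found in Refs.~\cite{HWFN,WHFN} arises at early times, when the modes
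are transplanckian. One might suspect that the continuation to imaginary time
conceals it. To test this, we use the exponential switching of Ref.~\cite{WHFN},
for which the passive spectrum alone grows linearly with $S$. Multiply the metric
perturbation in the matter action by $e^{p\eta}$, where $p=1/|\eta_0|=H/S$, and
start the gravitons and the matter in their separate vacua. We work in real time
and to first order in $\Sigma$, so that $\Sigma$ is evaluated on the Einstein
solution.

For non-collinear momenta, each term of that solution on the forward branch is a
polynomial in $\eta$ times $e^{i\omega\eta}$, where $\omega>0$ is a sum of external
wavenumbers. Apart from the local anomaly terms, the matter evolves with its flat
space Hamiltonian ${\cal H}\ge0$. Each time integration in the Dyson series for its
state produces powers of
\begin{equation}
({\cal H}+\Omega-i\,l\,p)^{-1}\,,\qquad \Omega\ge\min_ik_i\,,\qquad l\le3\,.
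\end{equation}
None of these denominators becomes small as $p\to0$. The same positivity lets us
rotate the contours to $\eta=iz$, and the backward branch is the complex conjugate.
The switched problem is therefore the problem of Sec.~\ref{sec:geometry}, with the
perturbation multiplied by $e^{ipz}$ on the whole line.

This factor is smooth at $z=0$ and leaves the exponential decay at large $|z|$
unchanged. The flat space part of $\Sigma$ is thus a smooth function of $p$ at
$p=0$. For example, in the last term of Eq.~(\ref{eq:Q}),
\begin{equation}
\hat f(\omega)\hat f(-\omega)\to
\frac{16k^6}{[(\omega+p)^2+k^2]^2\,[(\omega-p)^2+k^2]^2}\,.
\end{equation}
The anomaly terms are single time integrals with the same decay. Those in $c$ have
only a logarithmic singularity at $\eta=0$. Those in $a$ involve $h$ and
$\partial_\eta h$, with coefficients no more singular than $\eta^{-2}$ once the
constraints are solved. These fields differ between the branches only at
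$O(\eta^2)$, so the integrals and their $p$ derivatives converge.

By scale invariance, $p$ can enter only through the ratios $p/k_i$. Hence the
one-loop spectrum, and the one-loop bispectrum for a triangle of fixed shape,
differ from their vacuum values by terms suppressed at least by
\begin{equation}
\frac pk=\frac{H}{kS}\,.
\end{equation}
All positive powers of $S$ cancel when the passive and active contributions are
added. This extends the cancellation of Ref.~\cite{FRV12} to a real switching
function and to the three-point function. It does not cover the model of
Ref.~\cite{HFNW17}, in which Newton's constant is varied in the field equations.

\section{Discussion}

We have calculated the third moment of the gravity waves generated during inflation
in the presence of an arbitrary conformal field. Through this order, the stress
tensor has two effects. It changes the amplitude of the spectrum, as in
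Eq.~(\ref{eq:power}), and it adds the Weyl-cubed shape, with the coefficient in
Eq.~(\ref{eq:lambda}). The second effect is present for the electromagnetic field
and absent in supersymmetric theories.

The non-Gaussian component anticipated in Ref.~\cite{HWFN} therefore exists. In the
vacuum state it is scale invariant, and it places no bound on the duration of
inflation. It is also very small. Equation~(\ref{eq:equil}) stays below two parts
in a thousand even if the number of fields is so large that $c\,{\cal P}=1$. A
Weyl-cubed signal comparable to the Einstein one could not be attributed to vacuum
fluctuations of conformal matter in this regime.

We have not treated density perturbations, slow roll corrections or graviton loops.
Higher moments are also left open. They involve stress tensor correlators of four
or more points, which symmetry does not fix.

\end{document}
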